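\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[The Mori--Mukai formula for singular fibrations]
{The Mori--Mukai formula for singular fibrations in curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bdl}{{\operatorname{bdl}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
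\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend the formula $\Delta_f\equiv -f_*K_{X/T}^2$, as a linear equivalence with an effective discriminant, from conic bundles to all projective morphisms of normal schemes whose generic fibre is a smooth conic. We prove the corresponding result in every genus for fibres that are reduced, or Gorenstein and numerically connected. In positive genus, we show that a condition on the fibres is necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a conic bundle $f:X\to T$ from a smooth complex projective threefold to a surface, Mori and Mukai \cite{MM83} computed the class of the curve $\Delta_f$ of singular fibres:
\begin{equation}\label{e-MM}
\Delta_f\equiv -f_*(K_{X/T}^2).
\end{equation}
Tanaka \cite[Theorem 1.1]{Tanaka} proved \eqref{e-MM} for generically smooth conic bundles between smooth projective varieties of any dimension and characteristic, using the scheme structure on $\Delta_f$ from \cite{ABBB21}. Both this definition and the proof depend on every fibre being a plane conic. The aim of this article is to remove that assumption.

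By a \emph{fibration of genus $g$} we mean a projective morphism $f:X\to T$ of noetherian integral schemes, with $T$ normal, whose generic fibre is a smooth geometrically connected curve of genus $g$. For a point $P\in T$ of codimension one, we set $X_P:=X\times_T\Spec\MO_{T,P}$.

\begin{thm}[Theorem \ref{t-local}, Theorem \ref{t-global}]\label{intro-zero}
Let $f:X\to T$ be a fibration of genus zero with $X$ normal. There is a canonical effective $\Q$-divisor $\Delta_f=\sum_P\delta(X_P)P$, whose coefficient at $P$ depends only on the $\MO_{T,P}$-scheme $X_P$, such that
\[
\Delta_f\sim -f_*(K_{X/T}^2).
\]
Its coefficients satisfy the following.
\begin{enumerate}
\item[(i)] If the fibre over $P$ is smooth, then $\delta(X_P)=0$.
\item[(ii)] If $X_P$ is regular and the geometric fibre over $P$ has exactly one singular point, which is a node, then $\delta(X_P)=1$.
\item[(iii)] In all other cases, $\delta(X_P)\geq 2$.
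\end{enumerate}
If $f$ is a conic bundle, then $\Delta_f$ is the discriminant divisor of \cite{Tanaka}.
\end{thm}

Here $f_*(K_{X/T}^2)$ is formed with Mumford's intersection numbers on the normal surfaces $X_P$, and $\sim$ means that the difference is the divisor of a rational function. We do not assume that $f$ is flat, that $K_{X/T}$ is $\Q$-Cartier, or that $-K_{X/T}$ is relatively nef. The singularities of $X$ are arbitrary, and mixed characteristic is allowed.

In higher genus the formula also involves the Hodge class $\lambda_f=c_1(Rf_*\MO_X)$. Let $\Gamma_f$ be the $\Q$-divisor measuring the drop of the Hodge class under semistable reduction (Definition \ref{d-global}).

\begin{thm}[Theorem \ref{t-local}, Theorem \ref{t-global}]\label{intro-g}
Let $f:X\to T$ be a fibration of any genus. Assume that each geometric fibre over a point of codimension one is either reduced or a numerically connected Gorenstein curve. Then there is a canonical $\Q$-divisor $\Delta_f=\sum_P\delta(X_P)P$ satisfying {\rm (i)--(iii)} and
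\[
\Delta_f\sim 12\lambda_f-f_*(K_{X/T}^2),\qquad \Delta_f\geq 4\Gamma_f\geq 0.
\]
\end{thm}

Numerical connectedness is recalled in Definition \ref{d-nc}. It holds for all plane curves, all reduced connected Gorenstein curves, and all Gorenstein curves with $h^0(\MO)=1$ and $h^1(\MO)=0$.

One might hope that (i)--(iii) hold for every normal $X$ in every genus. This is true exactly when $g=0$. Indeed, (iii) fails for $g=1$, and for each $g\geq 2$ a single quotient singularity can make $\delta(X_P)$ negative (Example \ref{e-fail}). The constants $2$ and $4$ above are optimal (Examples \ref{e-two} and \ref{e-four}).

For flat Gorenstein families, the discriminant detects the singular fibres over all points of the base.

\begin{thm}[Theorem \ref{t-section}, Theorem \ref{t-base}]\label{intro-base}
Let $f:X\to T$ be a flat projective morphism of noetherian schemes whose geometric fibres are numerically connected Gorenstein curves of arithmetic genus $g$. Let $U\subset T$ be the open set over which $f$ is smooth, and set
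\[
\Delta_f^{\bdl}:=(\det Rf_*\MO_X)^{\otimes 12}\otimes\langle\omega_{X/T},\omega_{X/T}\rangle^{-1},
\]
where $\langle\ ,\ \rangle$ is the Deligne pairing.
\begin{enumerate}
\item If $g=0$, then $\Delta_f^{\bdl}\simeq\langle\omega_{X/T},\omega_{X/T}\rangle^{-1}$ has a canonical section with zero set $T\setminus U$, compatible with every base change.
\item If $T$ is normal and integral and $U\neq\emptyset$, then $\Delta_f$ is an effective Cartier divisor with support $T\setminus U$, and $\MO_T(\Delta_f)\simeq\Delta_f^{\bdl}$.
\item In general, $T\setminus U$ is the zero set of a section of a positive power of $\Delta_f^{\bdl}$.
\end{enumerate}
\end{thm}

We do not know whether the first power always suffices in (3) when $g>0$.

\subsection{Overview of proofs and contents}

In Section \ref{s-prelim} we define $\delta(X_P)$ as the order at $P$ of the Mumford isomorphism of the generic fibre. With this definition the linear equivalences above are formal. What has to be proved is that the resulting divisor is effective and detects the singular fibres. For local complete intersections, this order is a localised Chern number of the cotangent complex. For our fibres the cotangent complex need not be perfect, so we use other methods.

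In Section \ref{s-zero} we prove Theorem \ref{intro-base}(1). A Gorenstein family of genus zero carries a canonical extension $V$ of $\MO_X$ by $\omega_{X/T}$. The discriminant is the determinant of the evaluation map of $\mathcal End(V)$.

Section \ref{s-dvr} contains the estimates for $\delta$. After a base change of ramification index $e$, we dominate $X_P$ by a regular semistable model $Y$ and write the pullback of the canonical class as $K_Y+Z$. In genus zero, $e\delta$ is four times any chosen coefficient of $Z$ plus a sum of squares. In general, we prove that
\[
e\delta\geq 4e\gamma+4\epsilon(W)+n+(2W-Z)^2
\]
for every integral vertical divisor $W$. Here $\gamma$ is the coefficient of $\Gamma_f$, $n$ is the number of nodes in the special fibre of $Y$, and $\epsilon(W)$ is an Euler characteristic twisted by half the canonical class. We take for $W$ the roundings of $Z/2$. On average each node contributes at least $-1$ to $(2W-Z)^2$, and the hypothesis on the fibre gives $\epsilon(W)\geq0$.

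The global statements are deduced in Section \ref{s-MM}. Section \ref{s-ex} gives an application to normal surfaces and the examples.

\begin{rem}
The use of the Mumford isomorphism as a discriminant is due to Deligne, who identified it with the classical discriminant for plane curves (see \cite{Eri16}). Thus the passage from $\equiv$ to $\sim$ for ordinary conic bundles is essentially known. Saito \cite{Sai88} computed $\delta$ for regular models with perfect residue field, and Eriksson \cite{Eri16} did so for normal local complete intersections. In \cite{AFS16}, the boundary class of the stack of Gorenstein curves is defined on $S_2$ open substacks where the non-nodal curves have codimension at least two. Ruled fibrations on normal complex surfaces were studied by Sakai \cite{Sak88}. For relatively minimal smooth complex surfaces fibred in genus at least two, $\Delta_f\geq4\Gamma_f$ follows from Tan's inequality \cite[Theorem B]{Tan96}. To our knowledge, the theorems above are new for general singularities that are not complete intersections, even over $\CC$.

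Three ideas are borrowed. Rounding half of the anticanonical cycle is used by Koll\'ar and N\'emethi \cite{KN17} for Durfee-type inequalities. The filtration in Proposition \ref{p-nonred} is modelled on Langton's treatment of semistable sheaves \cite{Lan75}. For conic bundles, $f_*\mathcal End(V)$ is the familiar even Clifford algebra; cf.\ \cite{CI12}.
\end{rem}

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

\begin{enumerate}
\item A \emph{curve} over a field is a projective Cohen--Macaulay scheme of pure dimension one. It may be reducible or non-reduced.
\item A \emph{conic bundle} is a flat proper morphism of noetherian schemes whose fibres are isomorphic to plane conics.
\item $R$ denotes a discrete valuation ring with uniformiser $t$. The special fibre of an $R$-scheme $X$ is $X_0$. A divisor is \emph{vertical} if it is supported on $X_0$.
\item If $\Lambda$ is a free $R$-module of rank one and $0\neq v\in\Lambda[1/t]$, then $\ord(v,\Lambda)$ is the integer $m$ with $Rv=t^m\Lambda$.
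\item Let $\mathcal F$ be a coherent sheaf on a curve, or a coherent sheaf supported on the special fibre of a projective relative curve over $R$. We write $[\mathcal F]$ for its $1$-cycle, and compute $\chi(\mathcal F)$ with lengths over the base. For a line bundle $M$, we have $\chi(\mathcal F\otimes M)=\chi(\mathcal F)+M\cdot[\mathcal F]$.
\item For resolution of singularities, contractions and intersection theory on surfaces over $R$, we refer to \cite[Chapters 8 and 9]{Liu02}.
\end{enumerate}

\subsection{Numerically connected curves}

The following is a version of the notion in \cite{CFHR99}, in which we test all subschemes.

\begin{dfn}\label{d-nc}
Let $F$ be a Gorenstein curve over an algebraically closed field. For a closed subscheme $B\subset F$, set
\[
c(B):=2\chi(\MO_B)+\omega_F\cdot[\MO_B]\in\Z.
\]
We say that $F$ is \emph{numerically connected} if $c(B)>0$ whenever $\emptyset\neq B\subsetneq F$.
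\end{dfn}

We have $c(\emptyset)=c(F)=0$. Removing isolated and embedded points decreases $c$, so it suffices to test those $B$ that are curves. Since $c$ is locally constant on the Hilbert scheme, the condition is unaffected by extending the algebraically closed field. If $F$ is a divisor on a smooth surface and $B$ is a subdivisor, then $c(B)=B\cdot(F-B)$. In particular, plane curves are numerically connected.

\begin{lem}\label{l-nc}
Let $F$ be a Gorenstein curve over an algebraically closed field.
\begin{enumerate}
\item If $F$ is reduced and connected, or if $h^0(\MO_F)=1$ and $h^1(\MO_F)=0$, then $F$ is numerically connected.
\item If $F$ is numerically connected, then $h^0(\MO_F)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\emptyset\neq B\subsetneq F$ be a subcurve, and let $B'\neq\emptyset$ be defined by the annihilator of the ideal of $B$. This annihilator is $\mathcal Hom(\MO_B,\MO_F)=\omega_B\otimes\omega_F^{-1}$. Hence
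\[
c(B)=\chi(\MO_B)+\chi(\MO_{B'})-\chi(\MO_F).
\]
In the first case of (1), this is the length of $B\cap B'\neq\emptyset$. In the second, $H^1(\MO_B)$ and $H^1(\MO_{B'})$ vanish, so $c(B)\geq1+1-1$. This proves (1).

If (2) fails, the artinian ring $H^0(\MO_F)$ has a nonzero zero divisor $a$. Both $a\MO_F$ and $\MO_F/a\MO_F$ are then isomorphic to structure sheaves of nonempty proper subschemes. By additivity $c(F)>0$, a contradiction.
\end{proof}

\subsection{The Mumford isomorphism}

Let $f:X\to T$ be flat and projective with curves as fibres. For a vector bundle $E$, set $\Lambda_f(E):=\det Rf_*E$ \cite{KM76}. The Deligne pairing of line bundles is
\begin{equation}\label{e-pairing}
\langle L,M\rangle=\Lambda_f(L\otimes M)\otimes\Lambda_f(L)^{-1}\otimes\Lambda_f(M)^{-1}\otimes\Lambda_f(\MO_X).
\end{equation}
It is symmetric, bimultiplicative and compatible with base change \cite{Del87}. If the fibres are Gorenstein, we define $\Delta_f^{\bdl}$ as in Theorem \ref{intro-base}. By duality, $\Delta_f^{\bdl}\simeq\Lambda_f(\omega_{X/T})^{\otimes13}\otimes\Lambda_f(\omega_{X/T}^{\otimes2})^{-1}$.

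\begin{thm}[Mumford \cite{Mum77}, Deligne \cite{Del87}, Saito \cite{Sai88}]\label{t-MDS}
Fix $g\geq0$.
\begin{enumerate}
\item For smooth projective families $f$ of geometrically connected curves of genus $g$, there is a nowhere vanishing section $s_f$ of $\Delta_f^{\bdl}$, compatible with base change. This system of sections is unique up to sign.
\item Let $R$ be complete with algebraically closed residue field. Let $f:S\to\Spec R$ be flat and projective, with $S$ regular and with generic fibre a smooth geometrically connected curve $C$ of genus $g$. Then
\[
\ord(s_C,\Delta_f^{\bdl})=\chi_{\rm top}(S_0)-(2-2g)+{\rm Sw},
\]
where $\chi_{\rm top}$ is the $\ell$-adic Euler characteristic and ${\rm Sw}\geq0$ is the Swan conductor of the $\ell$-adic $H^1$ of $C$. If $S_0$ is reduced and nodal, this order is the number of nodes.
\end{enumerate}
\end{thm}

For $g=0$, part (2) is elementary: $S$ is obtained from a smooth model by blowing up points (see the proof of Proposition \ref{p-zero}), and each blowup increases both sides by one.

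\subsection{Models}\label{ss-models}

Let $C$ be a smooth geometrically connected curve of genus $g$ over the fraction field of $R$. A \emph{model} is a flat projective Cohen--Macaulay $R$-scheme with generic fibre $C$. Canonical classes of models are taken relative to $R$. A model is \emph{semistable} if its geometric special fibre is reduced and nodal.

Fix $0\neq v\in\det R\Gamma(C,\MO_C)$, and define $v'\in\langle\omega_C,\omega_C\rangle$ by $s_C=v^{\otimes12}\otimes v'^{-1}$. Let $X$ be a model. For a coherent sheaf $\mathcal F$ on $X$ extending $\MO_C$ and a line bundle $L$ on $X$ extending $\omega_C$, set
\[
\lambda(\mathcal F):=\ord(v,\det R\Gamma(X,\mathcal F)),\qquad
\lambda(X):=\lambda(\MO_X),\qquad
L^2:=\ord(v',\langle L,L\rangle).
\]
These numbers have the following properties.
\begin{enumerate}
\item[(P1)] If $\mathcal F'\subset\mathcal F$, then $\lambda(\mathcal F)-\lambda(\mathcal F')=\chi(\mathcal F/\mathcal F')$.
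\item[(P2)] If $X$ is regular and $D$ is vertical, then
\[
\lambda(\MO_X(-D))=\lambda(X)+\tfrac12D\cdot(D+K_X),\qquad (L+D)^2=L^2+2L\cdot D+D^2.
\]
We use the last formula to define $(L+D)^2$ for vertical $\Q$-divisors $D$.
\item[(P3)] If $\pi:Y\to X$ is a morphism of models, then $(\pi^*L)^2=L^2$.
\item[(P4)] An extension of $R$ of ramification index $e$ multiplies $\lambda(X)$ and $L^2$ by $e$.
\end{enumerate}
Properties (P1), (P2) and (P4) follow from additivity of the determinant, adjunction and base change. For (P3), let $\mathcal C$ be the cone of $\MO_X\to R\pi_*\MO_Y$. Passing from $L^{\otimes m}$ to $\pi^*L^{\otimes m}$ changes orders in the determinant of cohomology by $\chi(\mathcal C\otimes L^{\otimes m})$. This is an affine function of $m$, so the changes cancel in \eqref{e-pairing}.

\begin{dfn}\label{d-delta}
Let $X$ be a model that is Gorenstein or normal. If $X$ is Gorenstein, set $K_X^2:=\omega_{X/R}^2$. If $X$ is normal, let $\varphi:S\to X$ be its minimal resolution, which exists because $C$ is smooth \cite[Corollary 8.3.51]{Liu02}. Let $Z_S\geq0$ be the exceptional $\Q$-divisor such that $K_S+Z_S$ has degree zero on every exceptional curve, and set $K_X^2:=(K_S+Z_S)^2$. By (P3), the definitions agree when both apply. Finally, set
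\[
\delta(X):=12\lambda(X)-K_X^2.
\]
\end{dfn}

The number $\delta(X)$ is independent of $v$. For a Gorenstein model it is the order of $s_C$ in $\Delta^{\bdl}_{X/R}$. For a normal model, the Leray spectral sequence and the equality $(K_S+Z_S)\cdot Z_S=0$ give
\begin{equation}\label{e-resol}
\delta(X)=\delta(S)+12p_g-K_S\cdot Z_S,\qquad p_g:=\len_RR^1\varphi_*\MO_S.
\end{equation}
For local complete intersections, this formula is in \cite{Eri16}. Since $K_S\cdot Z_S\geq0$, it does not by itself determine the sign of $\delta(X)$.

\section{Discriminant schemes in genus zero}\label{s-zero}

In this section we construct the discriminant of a Gorenstein family of genus zero over an arbitrary base. Recall from \cite[Section 3.1]{Tanaka} that the discriminant scheme of the conic bundle
\[
a_1x^2+a_2y^2+a_3z^2+a_4yz+a_5zx+a_6xy=0
\]
is cut out by
\[
\disc:=4a_1a_2a_3+a_4a_5a_6-a_1a_4^2-a_2a_5^2-a_3a_6^2.
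\]

\begin{thm}\label{t-section}
Let $f:X\to T$ be a flat projective morphism of noetherian schemes whose geometric fibres are Gorenstein curves with $h^0(\MO)=1$ and $h^1(\MO)=0$. Write $\omega:=\omega_{X/T}$. There is a section $\sigma_f$ of $\Delta_f^{\bdl}\simeq\langle\omega,\omega\rangle^{-1}$, compatible with base change, with the following properties.
\begin{enumerate}
\item $\sigma_f$ vanishes at a point if and only if the fibre over it is not smooth.
\item If $f$ is smooth, then $\sigma_f=\pm s_f$.
\item If $f$ is a conic bundle, then the zero scheme of $\sigma_f$ is the discriminant scheme of \cite{Tanaka}. If moreover $T$ is integral, then $\Delta_f^{\bdl}$ is isomorphic to the discriminant bundle of \cite[Section 5.3]{Tanaka}.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct $\sigma_f$. We have $Rf_*\MO_X=\MO_T$ and, by duality, $Rf_*\omega=\MO_T[-1]$. The element $1\in H^0(T,\MO_T)=H^1(X,\omega)$ defines an extension
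\[
0\to\omega\to V\to\MO_X\to0,
\]
which is unique up to unique isomorphism because $H^0(X,\omega)=0$. The bundle $\mathcal A:=\mathcal End(V)$ has trivial determinant and a filtration with quotients $\omega,\MO_X,\MO_X,\omega^{-1}$. Hence $Rf_*\mathcal A$ has rank $4$. Applying \eqref{e-pairing} to $\langle\omega,\omega^{-1}\rangle$, we get
\[
\Lambda_f(\mathcal A)\simeq\Lambda_f(\omega^{-1})\simeq\langle\omega,\omega\rangle.
\]

Locally on $T$, represent $Rf_*\mathcal A$ by a complex $E^0\to E^1$ of finite free modules. Locally on $X$, the cone of the evaluation map $Lf^*Rf_*\mathcal A\to\mathcal A$ is then represented by a map
\[
f^*E^0\to f^*E^1\oplus\mathcal A
\]
between bundles of the same rank. Its determinant is a section of $f^*\Lambda_f(\mathcal A)^{-1}$. Two such representatives differ locally by isomorphisms and acyclic summands, so these sections glue. As $f_*\MO_X=\MO_T$, we obtain a section $\sigma_f$ of $\Lambda_f(\mathcal A)^{-1}$. Each stage of the construction commutes with base change.

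For (1), we may assume that $T=\Spec k$ with $k$ algebraically closed. Taking $E^i=H^i(X,\mathcal A)$, we see that $\sigma_f\neq0$ if and only if $H^1(X,\mathcal A)=0$ and $H^0(X,\mathcal A)\otimes\MO_X\to\mathcal A$ is an isomorphism. This holds for $X=\P^1$, where $V\simeq\MO(-1)^{\oplus2}$.

Conversely, assume $\sigma_f\neq0$. Evaluation at a point identifies the algebra $H^0(X,\mathcal A)$ with $M_2(k)$. Its matrix units give $V\simeq M\oplus M$ for a line bundle $M$ with $M^{\otimes2}\simeq\omega$. The surjection $V\to\MO_X$ provides two sections generating $M^{-1}$, hence a morphism $\rho:X\to\P^1$ with $\omega\simeq\rho^*\MO(-2)$. Since $\deg\omega=-2$, some integral subcurve $B$ maps birationally, hence isomorphically, onto $\P^1$. Then $c(B)=2-2=0$, and $B=X$ by Lemma \ref{l-nc}(1). This proves (1).

Assertion (2) holds for $\P^1_\Z$ because $\Z^\times=\{\pm1\}$. Every smooth family of genus zero is \'etale locally a base change of $\P^1_\Z$, so (2) follows.

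For (3), consider the universal conic $X\subset\P^2_\Z\times\P^5_\Z$. Here $\omega^{-1}=\MO(1,-1)|_X$ and $Rf_*\omega^{-1}=\MO(-1)^{\oplus3}$. Thus $\sigma_f$ is a cubic form with integer coefficients. By (1), it has the same zeros as $\disc$, which is irreducible and primitive (cf.\ \cite[Proposition 5.4]{Tanaka}). So $\sigma_f=m\cdot\disc$ for an integer $m$. Smooth conics exist in every characteristic, which forces $m=\pm1$. Every conic bundle is Zariski locally a base change of the universal one \cite[Proposition 2.7]{Tanaka}, and the first claim follows. The discriminant bundle of \cite{Tanaka} is defined by pulling back $\MO(\Delta)$ from a generically smooth conic bundle over an integral base. Hence the second claim follows by base change.
\end{proof}

\section{Discriminants over discrete valuation rings}\label{s-dvr}

The purpose of this section is to prove Theorem \ref{t-local}, the local form of Theorems \ref{intro-zero} and \ref{intro-g}.

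\subsection{Semistable modification}

\begin{nota}\label{n-ss}
Let $X$ be a Gorenstein or normal model over $R$. If $X$ is normal, let $S$ and $Z_S$ be as in Definition \ref{d-delta}.
\begin{enumerate}
\item Choose a complete extension $R_1$ of $R$ of ramification index one whose residue field is an algebraic closure of that of $R$.
\item After a finite extension of the base, every model is dominated by a semistable one \cite[Theorem 2.3]{Liu06}. Resolving its double points, we obtain a finite extension $R'$ of $R_1$, a regular semistable model $Y$ over $R'$, and a morphism of models
\[
\pi:Y\to X':=X\otimes_RR'.
\]
If $X$ is normal, we require $\pi$ to factor through $S\otimes_RR'$. Let $e$ be the ramification index of $R'$ over $R$, and let $\tau$ be a uniformiser of $R'$.
\item Let $Y_i$ be the components of $Y_0$ and $\ord_i$ their valuations, so that $\ord_i\tau=1$. Let $n=\delta(Y)$ be the number of nodes of $Y_0$.
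\item Let $L$ be the pullback to $Y$ of $\omega_{X/R}$, or of $K_S+Z_S$. Write
\[
L=K_Y+Z,\qquad Z=\sum z_iY_i,\qquad z_i\in\Q.
\]
\item Set $\gamma(X):=(\lambda(X')-\lambda(Y))/e$. This is independent of the choices, as the Hodge bundle of a semistable model is independent of the model and commutes with base change.
\end{enumerate}
\end{nota}

By (P2)--(P4) and the projection formula,
\begin{equation}\label{e-edelta}
e\delta(X)=12\lambda(X')-L^2.
\end{equation}
Since $Y_0$ is reduced and nodal, every vertical $\Q$-divisor satisfies
\begin{equation}\label{e-laplace}
\Big(\sum d_iY_i\Big)^2=-\sum_{\text{nodes}}(d_i-d_j)^2,
\end{equation}
where $Y_i$ and $Y_j$ contain the two branches of the node.

Suppose that $h^0(\MO_{X_0})=1$. Then $H^1(X',\MO_{X'})$ is torsion free, so it injects into $H^1(Y,\MO_Y)$. Therefore
\begin{equation}\label{e-gamma}
e\gamma(X)=\len\big(H^1(Y,\MO_Y)/H^1(X',\MO_{X'})\big)\geq0.
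\end{equation}

\begin{lem}\label{l-conductor}
We use Notation \ref{n-ss}. Let $\xi$ be a generic point of $X'_0$, set $A:=\MO_{X',\xi}$, and let $I$ be the set of those $i$ for which $Y_i$ dominates the closure of $\xi$.
\begin{enumerate}
\item The cycles $[\pi_*\MO_Y/\MO_{X'}]$ and $\frac12\pi_*Z$ have the same coefficient at $\xi$.
\item If $X'_0$ is not reduced at $\xi$, then there is $x\in A\setminus\tau A$ with $\ord_ix\geq e/2$ for all $i\in I$. Moreover, $z_i\geq e/2$ for some $i\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\xi$, the scheme $X'$ is Gorenstein, $\pi$ is finite, and $L=\pi^*\omega_{X'/R'}$. For normal $X$ this holds because $X$ is regular in codimension one. The ring $\widetilde A:=(\pi_*\MO_Y)_\xi$ is the normalisation of $A$. By duality for finite morphisms, its conductor is
\[
\mathfrak c=\{a\mid \ord_ia\geq z_i\text{ for all }i\in I\},
\]
and these $z_i$ are integers. Since $A$ is Gorenstein, $\len_A(\widetilde A/\mathfrak c)=2\len_A(\widetilde A/A)$. This proves (1).

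The models $X\otimes_RR_1$ and $X'$ have the same special fibre. Choose a function $x$ on $X\otimes_RR_1$ near $\xi$ whose class modulo $t$ is nonzero at $\xi$ and has square zero. Then $x\notin\tau A$ and $2\ord_ix\geq\ord_it=e$ for $i\in I$. If $z_i<e/2$ for all $i\in I$, then $x/\tau\in\mathfrak c\subset A$, a contradiction.
\end{proof}

As $X'_0$ has no embedded points, (2) applies to some $\xi$ whenever $X_0$ is not geometrically reduced.

\begin{lem}\label{l-reduced}
We use Notation \ref{n-ss}. Assume that $X_0$ is geometrically reduced. Then $X$, $X\otimes_RR_1$ and $X'$ are normal, $Z$ is $\pi$-exceptional, and $L$ has degree zero on every $\pi$-exceptional curve. Moreover, $\delta(X\otimes_RR_1)=\delta(X)$.
\end{lem}

\begin{proof}
These models are Cohen--Macaulay and smooth over the base outside finitely many points. Hence they are normal and $Z$ is exceptional. The image in $S\otimes_RR'$ of a $\pi$-exceptional curve is a point or a geometric component of a $\varphi$-exceptional curve. So $L$ has degree zero on it. By negative definiteness, these two properties determine $Z$. We may choose one $Y$ that serves for both $X$ and $X\otimes_RR_1$. Both models then give the same $L$, and \eqref{e-edelta} proves the last assertion.
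\end{proof}

\subsection{Genus zero}

\begin{prop}\label{p-zero}
We use Notation \ref{n-ss}. Assume that $g=0$ and $X$ is normal. Then $H^1(X,\MO_X)=0$ and $\gamma(X)=0$. Fix any component $Y_i$, and orient the edges of the dual tree of $Y_0$ away from it. Then
\[
e\delta(X)=4z_i+\sum_{j\to j'}(1+z_{j'}-z_j)^2.
\]
In particular, $\delta(X)\geq2$ if $X_0$ is not geometrically reduced.
\end{prop}

\begin{proof}
Let $S\to\overline S$ be a contraction to a relatively minimal regular model. We have $H^1(X,\MO_X)\subset H^1(S,\MO_S)=H^1(\overline S,\MO_{\overline S})$. Some component $B$ of $\overline S_0$ satisfies $K_{\overline S}\cdot B<0$. By Castelnuovo's criterion $B^2=0$, so $\overline S_0=mB$. Adjunction gives $1=\chi(\MO_{\overline S_0})=m\chi(\MO_B)$, whence $m=1$. The degree of the field $H^0(\MO_B)$ over the residue field of $R$ divides $\chi(\MO_B)=1$. Thus $H^1(\MO_{\overline S_0})=0$. It follows that $H^1(X,\MO_X)=0$ and $\lambda(X')=\lambda(Y)$.

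Contracting successively the leaves other than $Y_i$, we obtain a morphism $\rho:Y\to\overline Y$ to a smooth model. If $d(i,j)$ denotes the distance in the dual tree, then
\[
L=\rho^*K_{\overline Y}+D,\qquad D:=\sum_j(z_j+d(i,j))Y_j.
\]
We have $\rho^*K_{\overline Y}\cdot D=-2z_i$ and $K_{\overline Y}^2=12\lambda(\overline Y)=12\lambda(X')$. The formula now follows from \eqref{e-edelta} and \eqref{e-laplace}. The last assertion follows from Lemma \ref{l-conductor}(2).
\end{proof}

\subsection{Arbitrary genus}

We keep Notation \ref{n-ss}. For an integral vertical divisor $W$ on $Y$, set
\[
\mathcal G_W:=\pi_*\MO_Y(-W),\qquad r(W):=\len R^1\pi_*\MO_Y(-W),
\]
\[
\epsilon(W):=2\big(\lambda(X')-\lambda(\mathcal G_W)\big)+L\cdot\big(W-\tfrac12Z\big).
\]
The length $r(W)$ is finite, since $\pi$ has only finitely many one-dimensional fibres. For a real number $u\in[0,1)$, set
\[
W_u:=\sum_i\Big\lfloor\frac{z_i}2+u\Big\rfloor Y_i.
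\]

\begin{prop}\label{p-key}
For every integral vertical divisor $W$,
\begin{equation}\label{e-key}
e\delta(X)=4e\gamma(X)+4\epsilon(W)+8r(W)+n+(2W-Z)^2.
\end{equation}
Moreover,
\begin{equation}\label{e-average}
e\delta(X)\geq4e\gamma(X)+4\int_0^1\epsilon(W_u)\,du.
\end{equation}
\end{prop}

\begin{proof}
By (P2) and the Leray spectral sequence,
\[
\lambda(\mathcal G_W)=\lambda(Y)+\tfrac12W\cdot(W+K_Y)+r(W).
\]
Substituting this and $K_Y=L-Z$ into the definition of $\epsilon(W)$, we get
\begin{align*}
8e\gamma(X)&=4\epsilon(W)+8r(W)+2L\cdot Z+4W^2-4W\cdot Z\\
&=4\epsilon(W)+8r(W)+(2W-Z)^2+(L^2-K_Y^2),
\end{align*}
because $L^2-K_Y^2=2L\cdot Z-Z^2$. On the other hand, \eqref{e-edelta} and $\delta(Y)=n$ give
\[
e\delta(X)=n+12e\gamma(X)-(L^2-K_Y^2).
\]
These two equalities imply \eqref{e-key}.

For a real number $a$, the mean of $\lfloor a+u\rfloor$ over $u\in[0,1)$ is $a$. For real $a,b$, the function $\lfloor a+u\rfloor-\lfloor b+u\rfloor$ has mean $a-b$ and takes only the values $\lfloor a-b\rfloor$ and $\lfloor a-b\rfloor+1$. Its variance is therefore at most $1/4$. Apply this with $a=z_i/2$ and $b=z_j/2$ at each node. By \eqref{e-laplace},
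\[
\int_0^1(2W_u-Z)^2\,du\geq-n.
\]
Averaging \eqref{e-key} now gives \eqref{e-average}.
\end{proof}

\begin{prop}\label{p-red}
If $X_0$ is geometrically reduced, then $\gamma(X)\geq0$ and
\[
\delta(X)\geq4\gamma(X)+\frac4e\max_iz_i\geq4\gamma(X).
\]
\end{prop}

\begin{proof}
The geometric special fibre is reduced and connected, so \eqref{e-gamma} applies. By Lemma \ref{l-reduced}, $W_u$ is exceptional and $L\cdot W_u=L\cdot Z=0$. Since $X'$ is normal, $\mathcal G_{W_u}$ is an ideal of finite colength in $\MO_{X'}$, and $\epsilon(W_u)$ is twice this colength. A power $\tau^j$ is a section of this ideal only if $j\geq\lfloor z_i/2+u\rfloor$ for all $i$. Hence $\epsilon(W_u)\geq2\lfloor z_i/2+u\rfloor$ for every $i$, and the integral in \eqref{e-average} is at least $z_i$. Finally, $z_i=0$ for any non-exceptional component.
\end{proof}

\begin{prop}\label{p-nonred}
If the geometric special fibre of $X$ is a non-reduced numerically connected Gorenstein curve, then $\gamma(X)\geq0$ and
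\[
\delta(X)\geq4\gamma(X)+2.
\]
\end{prop}

\begin{proof}
We have $\gamma(X)\geq0$ by Lemma \ref{l-nc}(2) and \eqref{e-gamma}. Set $h:=\lceil e/2\rceil$. By \eqref{e-average}, it suffices to prove that $\epsilon(W)\geq h$ for every integral vertical divisor $W=\sum w_iY_i$.

Replacing $W$ by $W+Y_0$ multiplies $\mathcal G_W$ by $\tau$. It leaves $r(W)$ and $(2W-Z)^2$ unchanged, hence also $\epsilon(W)$ by \eqref{e-key}. We may therefore assume that $\mathcal G_W\subset\MO_{X'}$ and that $w_i\geq h$ for all $i$. Set $\mathcal Q:=\MO_{X'}/\mathcal G_W$. Lemma \ref{l-conductor}(1) gives
\[
[\mathcal Q]=[\pi_*\MO_Y/\mathcal G_W]-[\pi_*\MO_Y/\MO_{X'}]=\pi_*\big(W-\tfrac12Z\big).
\]
The sheaf $\mathcal Q$ is killed by a power of $\tau$. Each quotient $\tau^j\mathcal Q/\tau^{j+1}\mathcal Q$ is generated by $\tau^j$, so it is the structure sheaf of a closed subscheme $B_j\subset X'_0$. By (P1) and $L=\pi^*\omega_{X'/R'}$,
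\[
\epsilon(W)=2\chi(\mathcal Q)+\omega_{X'/R'}\cdot[\mathcal Q]=\sum_{j\geq0}c(B_j).
\]
By numerical connectedness, every term is non-negative, and it is at least one unless $B_j=\emptyset$ or $B_j=X'_0$.

Take $\xi$, $I$ and $x$ as in Lemma \ref{l-conductor}(2), and set $w:=\max_{i\in I}w_i$. Let $w-h\leq j<w$. Since $j<w$, we have $\tau^j\mathcal Q_\xi\neq0$, so $B_j\neq\emptyset$. Since $\ord_i(\tau^jx)\geq w$ for all $i\in I$, the element $x$ kills $\MO_{B_j,\xi}$. But $x$ is nonzero in $\MO_{X'_0,\xi}$, so $B_j\neq X'_0$. Thus at least $h$ terms are positive.
\end{proof}

\subsection{The local theorem}

\begin{thm}\label{t-local}
Let $X$ be a model over a discrete valuation ring $R$. Assume one of the following.
\begin{enumerate}
\item[(A)] $g=0$ and $X$ is normal.
\item[(B)] The geometric special fibre is reduced.
\item[(C)] The geometric special fibre is a numerically connected Gorenstein curve.
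\end{enumerate}
Then $\delta(X)\geq4\gamma(X)\geq0$, and the following hold.
\begin{enumerate}
\item[(i)] If $X_0$ is smooth, then $\delta(X)=0$.
\item[(ii)] If $X$ is regular and the geometric special fibre has exactly one singular point, which is a node, then $\delta(X)=1$.
\item[(iii)] In all other cases, $\delta(X)\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X_0$ is not geometrically reduced, the theorem follows from Propositions \ref{p-zero} and \ref{p-nonred}. So assume (B). Proposition \ref{p-red} gives $\delta(X)\geq4\gamma(X)\geq0$.

At a node, $X$ has \'etale local equation $xy=t^m$, and it is regular there if and only if $m=1$. Hence the three cases are preserved by passing to $R_1$. By Lemma \ref{l-reduced}, we may assume that $R=R_1$.

\setcounter{step}{0}
\begin{step}\label{st1}
If $S_0$ is not reduced, or if some coefficient of $Z_S$ is at least $1/2$, then $\delta(X)\geq2$.
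\end{step}

\begin{proof}[Proof of Step \ref{st1}]
Let $\psi:Y\to S$ be the induced morphism, and write $\psi^*K_S=K_Y+Z'$. Then $Z=Z'+\psi^*Z_S\geq Z'$. If $S_0$ is not reduced, Lemma \ref{l-conductor}(2), applied to $S$, shows that $Z'$ has a coefficient at least $e/2$. If $S_0$ is reduced and $Z_S$ has coefficient $a\geq1/2$ along $E$, then $Z$ has coefficient $ea$ along the component dominating $E$. In both cases $\max_iz_i\geq e/2$, and we conclude by Proposition \ref{p-red}.
\end{proof}

From now on, assume that $S_0$ is reduced and that all coefficients of $Z_S$ are less than $1/2$. For a closed point $y\in S_0$, let $b_y$ be the number of branches, and let $\ell_y$ be the colength of $\MO_{S_0,y}$ in its normalisation. Set $\mu_y:=2\ell_y-b_y+1$. Since $\ell_y\geq b_y-1$, we have $\mu_y\geq\ell_y$. Moreover, $\mu_y=0$ exactly at smooth points and $\mu_y=1$ exactly at nodes. Comparing $S_0$ with its normalisation and applying Theorem \ref{t-MDS}(2), we get
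\begin{equation}\label{e-milnor}
\delta(S)\geq\chi_{\rm top}(S_0)-2\chi(\MO_{S_0})=\sum_y\mu_y.
\end{equation}

\begin{step}\label{st2}
If $X$ is not regular, then $\delta(X)\geq2$.
\end{step}

\begin{proof}[Proof of Step \ref{st2}]
For an exceptional curve $E$ of $S\to X$, we have
\[
0\leq 2p_a(E)-2-E^2=K_S\cdot E=-Z_S\cdot E<-\tfrac12E^2.
\]
Thus $p_a(E)=0$ and $E^2\in\{-2,-3\}$. Let $q$ be the number of exceptional $(-3)$-curves, so that $K_S\cdot Z_S\leq q/2$. Let $E_j$ run over all components of $S_0$, and set
\[
N:=\sum_{j<j'}E_j\cdot E_{j'}=-\tfrac12\sum_jE_j^2.
\]
We have $\sum_y\ell_y\geq N$. Hence \eqref{e-resol} and \eqref{e-milnor} give $\delta(X)\geq N-q/2$. Also $N\geq E\cdot(S_0-E)=-E^2$ for every exceptional curve $E$. If $q=0$, this yields $\delta(X)\geq N\geq2$. If $q>0$, then $N\geq3$ and $N\geq3q/2$, so $\delta(X)\geq2N/3\geq2$.
\end{proof}

It remains to treat the case $X=S$. If $\sum_y\mu_y\geq2$, we are in case (iii), and \eqref{e-milnor} applies. Otherwise $X_0$ is smooth or has a single node, and Theorem \ref{t-MDS}(2) gives (i) and (ii).
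\end{proof}

\section{The Mori--Mukai formula}\label{s-MM}

We now assemble the local results, first over a normal base and then over an arbitrary one.

\subsection{Normal bases}

\begin{dfn}\label{d-global}
Let $f:X\to T$ be a fibration of genus $g$ with generic fibre $C$. Assume that every $X_P$ is Gorenstein or normal. Fix $v$ as in Subsection \ref{ss-models}, and set
\[
\Delta_f:=\sum_P\delta(X_P)P,\qquad\Gamma_f:=\sum_P\gamma(X_P)P,\qquad\lambda_f:=\sum_P\lambda(X_P)P.
\]
Choose nonzero rational sections $\eta_1,\eta_2$ of $\omega_C$ with disjoint divisors. They define relative canonical divisors $K_1,K_2$ on each $X_P$. Set
\[
f_*(K_{X/T}^2):=\sum_P(K_1\cdot K_2)_{X_P}\,P.
\]
The intersection numbers are degrees over the residue field of $P$. If $X_P$ is normal, they are computed using Mumford's numerical pullbacks to a resolution.
\end{dfn}

These sums are finite, since $f$ is smooth over a dense open set. If $X$ and $T$ are smooth varieties, then $f_*(K_{X/T}^2)$ represents the usual pushforward of the self-intersection class.

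\begin{thm}\label{t-global}
Let $f:X\to T$ be a fibration of genus $g$ such that each $X_P$ satisfies one of {\rm (A)--(C)} of Theorem \ref{t-local}. Then
\[
\Delta_f\sim12\lambda_f-f_*(K_{X/T}^2),\qquad\Delta_f\geq4\Gamma_f\geq0,
\]
and the coefficients of $\Delta_f$ satisfy {\rm (i)--(iii)}. If $g=0$, then $\lambda_f\sim0$. If $f$ is a conic bundle, then $\Delta_f$ is the discriminant divisor of \cite{Tanaka}.
\end{thm}

\begin{proof}
The Deligne symbol $\langle\eta_1,\eta_2\rangle$ is a basis of $\langle\omega_C,\omega_C\rangle$. The order of such a symbol in the pairing of two line bundles on a model is the intersection number of the corresponding divisors \cite{Del87}. By (P2), the same holds after twisting by vertical $\Q$-divisors on a resolution. Writing $\langle\eta_1,\eta_2\rangle=\phi v'$ with $\phi$ a rational function on $T$, we obtain
\[
f_*(K_{X/T}^2)=\sum_PK_{X_P}^2\,P+\operatorname{div}(\phi).
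\]
This proves the linear equivalence. The inequalities and (i)--(iii) are Theorem \ref{t-local}.

If $g=0$, then $H^1(X_P,\MO_{X_P})=0$ for all $P$. This follows from Proposition \ref{p-zero} in cases (A) and (B), and from Lemma \ref{l-nc}(2) in case (C). Thus the choice $v=1$ gives $\lambda_f=0$. The last assertion follows from Theorem \ref{t-section}(2) and (3).
\end{proof}

\begin{rem}
Theorem \ref{t-global} also tells us when \eqref{e-MM} holds for the reduced discriminant. Let $g=0$, let $X$ be normal, and let $T$ be a smooth projective variety. By (i)--(iii), $\Delta_f-(\Delta_f)_{\rm red}$ is effective. Hence $(\Delta_f)_{\rm red}\equiv-f_*(K_{X/T}^2)$ if and only if every $X_P$ is regular with a geometrically reduced conic as special fibre.
\end{rem}

\subsection{Arbitrary bases}

\begin{thm}\label{t-base}
Let $f:X\to T$ be a flat projective morphism of noetherian schemes whose geometric fibres are numerically connected Gorenstein curves of arithmetic genus $g$. Let $U\subset T$ be the open set over which $f$ is smooth, and let $s\in\Gamma(U,\Delta_f^{\bdl})$ be the section of Theorem \ref{t-MDS}(1).
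\begin{enumerate}
\item For some $N>0$, the section $s^N$ extends to a section of $(\Delta_f^{\bdl})^{\otimes N}$ with zero set $T\setminus U$.
\item If $T$ is normal and integral and $U\neq\emptyset$, then $s$ itself extends. Its divisor is $\Delta_f$, and its zero set is $T\setminus U$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $T\setminus U$. Suppose first that $T=\Spec A$ and that $\Delta_f^{\bdl}$ is trivial, so that $s$ is a unit on $U$. Set $I:=\Gamma(T,\mathcal I)$. Let $T'\subset\P^1_A$ be the scheme-theoretic closure of the graph of $s$. Then $T'\to T$ is an isomorphism over $U$.

Let $y\in T'\setminus U$. There are a discrete valuation ring $R$ and a morphism $\Spec R\to T'$ sending the closed point to $y$ and the generic point into $U$. The pullback of $X$ to $R$ is a non-smooth model satisfying (C). By Theorem \ref{t-local}, $s$ has positive valuation in $R$. Thus $y$ lies on the zero section of $\P^1_A$. It follows that $T'\subset\mathbb A^1_A$, so $T'=\Spec A'$ is finite over $T$, and $s\in\sqrt{IA'}$.

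The kernel $J$ of $A\to A'$ consists of the sections supported on $T\setminus U$. Both $J$ and the cokernel are killed by $I^l$ for some $l$. By the Artin--Rees lemma, $I^m\cap J=0$ for large $m$. For large $N$, the element $s^N$ lies in $I^{m+l}A'$, hence in the image of $I^m$. So $s^N$ extends uniquely to a section of $\mathcal I^m$.

For general $T$, choose $m>0$ and $N$ that work on a finite affine cover. The sheaf $\mathcal I^m$ has no nonzero local sections supported on $T\setminus U$. Hence the local extensions glue to a section of $\mathcal I^m\otimes(\Delta_f^{\bdl})^{\otimes N}$. This proves (1).

On a normal scheme, a rational section with a regular power is regular. The order of $s$ at $P$ is $\delta(X_P)$ by definition. So (2) follows from (1).
\end{proof}

Together with Lemma \ref{l-nc}(2) and Theorem \ref{t-section}, this proves Theorem \ref{intro-base}.

\section{Surfaces and examples}\label{s-ex}

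We first apply the formula over a projective curve, and then examine its hypotheses and constants.

\subsection{Normal surfaces}

\begin{cor}\label{c-surface}
Let $X$ be a normal projective surface over an algebraically closed field. Let $f:X\to T$ be a fibration of genus $g$ over a smooth projective curve of genus $b$, with exactly $m$ singular fibres. Assume that $g=0$ or that all fibres are reduced. Then
\[
12\chi(\MO_X)-K_X^2\geq4(g-1)(b-1)+m.
\]
Equality holds if and only if $X$ is smooth and each singular fibre has exactly one singular point, which is a node.
\end{cor}

\begin{proof}
Riemann--Roch on $T$ gives $\deg\lambda_f=\chi(\MO_X)-(g-1)(b-1)$. Also $K_{X/T}^2=K_X^2-8(g-1)(b-1)$. Now take degrees in Theorem \ref{t-global}.
\end{proof}

\subsection{Examples}

Throughout, $R=\CC[[t]]$. Any proper subset of the components of the special fibre of a regular model can be contracted, giving a normal model \cite[Theorem 8.3.36]{Liu02}.

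\begin{ex}\label{e-two}
Blow up $m\geq2$ distinct points in the special fibre of $\P^1_R$, and let $X$ be obtained by contracting the strict transform of that fibre. By \eqref{e-resol},
\[
\delta(X)=m-\frac{(m-2)^2}m=4-\frac4m.
\]
Thus $\Delta_f$ need not be integral, and the case $m=2$ shows that the bound in (iii) is attained.
\end{ex}

\begin{ex}[Failure without a condition on the fibres]\label{e-fail}
For $g=1$, divide the product of an elliptic curve and $\Spec\CC[[t^{1/2}]]$ by the involution that translates by a point of order two and sends $t^{1/2}$ to $-t^{1/2}$. The quotient is a regular model whose special fibre is twice a smooth curve. Theorem \ref{t-MDS}(2) gives $\delta=0$, so (iii) fails.

For $g\geq2$, take a regular model whose special fibre is integral with $m\geq1$ nodes and has geometric genus $h=g-m$. Let $S$ be the blowup at the nodes. Then $\delta(S)=2m$, and the strict transform $E$ of the fibre is smooth of genus $h$ with $E^2=-4m$. Let $X$ be the contraction of $E$. We have $K_S\cdot Z_S=(2h-2+4m)^2/(4m)$.
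\begin{enumerate}
\item Let $h=0$. The only singularity of $X$ is the quotient singularity $\frac1{4g}(1,1)$, and \eqref{e-resol} gives
\[
\delta(X)=2g-\frac{(4g-2)^2}{4g}=4-2g-\frac1g<0.
\]
\item Let $h=1$. The only singularity of $X$ is simple elliptic, so $X$ is Gorenstein and $p_g=1$. We get
\[
\delta(X)=2m+12-4m=14-2g,
\]
which is negative for $g\geq8$. Since $H^1(X,\MO_X)\subset H^1(S,\MO_S)$ is torsion free, we have $h^0(\MO_{X_0})=1$. Hence numerical connectedness cannot be weakened to $h^0(\MO)=1$ in Theorems \ref{intro-g} and \ref{intro-base}(2), even when $X$ is normal.
\end{enumerate}
\end{ex}

\begin{ex}[The constant $4$]\label{e-four}
Let $F$ be a smooth complex curve of genus $g\geq2$, and let $D$ be a sum of $g-1$ general points. Blow up these points in the special fibre of $F\times\Spec R$ to get a semistable model $S$. Let $X$ be the contraction of the strict transform $E$ of $F$. Then $X_0$ is reduced, $E^2=-(g-1)$, and $Z_S=3E$. The singularity of $X$ is the vertex of the cone over $(F,\MO_F(D))$, so
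\[
\gamma(X)=p_g=\sum_{j\geq0}h^1(F,\MO_F(jD))=g+1.
\]
By \eqref{e-resol},
\[
\delta(X)=(g-1)+12(g+1)-9(g-1)=4\gamma(X)+16.
\]
Letting $g\to\infty$, we see that $4$ is the largest constant for which the inequality of Theorem \ref{intro-g} holds in all genera.
\end{ex}

\end{document}
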